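\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\spc}{\mathrm{sp}}

\begin{document}
\title{Every plane graph is capital $6$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every plane graph is capital $6$-choosable: from any lists of six integers, one can choose a proper coloring in which the largest color on each face occurs on only one of its vertices. Wendland proved this for lists of size $7$ and conjectured that size $5$ suffices. We do not settle the conjecture, but the least sufficient size is now $5$ or $6$. The main tool is a Thomassen-type statement for plane graphs with marked faces, in which only the vertices of marked faces receive a sixth color. The marked faces may have any length and may share vertices. The new ingredients are a rule that returns part of a destroyed face to the interior, a lemma for coloring several boundary vertices of one face together, and an order of recursion that lets each vertex pay for two destroyed faces with one extra color.
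\end{abstract}

\section{Introduction}
Fabrici and G\"oring~\cite{FG} introduced unique-maximum colorings of plane graphs. Following Wendland~\cite{W}, we call a proper coloring of a plane graph with integers \emph{capital} if the largest color on each face appears on exactly one vertex of that face. A plane graph is \emph{capital $k$-choosable} if it has a capital $L$-coloring for every assignment $L$ of lists of $k$ integers to its vertices. As in~\cite{W}, plane graphs have no loops but may have parallel edges.

Thomassen~\cite{T} showed that lists of size $5$ suffice for properly coloring planar graphs, and Voigt~\cite{V} showed that lists of size $4$ do not. Every proper coloring of a triangulation is capital. So capital choosability extends ordinary choosability, and it requires lists of size at least $5$.

Fabrici and G\"oring~\cite{FG} proved that every plane graph has a capital coloring with the colors $1,\dots,6$, and they conjectured that four colors suffice. Wendland~\cite{W} lowered the bound to five, and Lidick\'y, Messerschmidt and \v Skrekovski~\cite{LMS} found plane graphs that need five. For lists, Wendland proved by discharging that every plane graph is capital $7$-choosable, and he conjectured that $7$ can be replaced by $5$ \cite[Conjecture~4.1]{W}. To our knowledge, the bound $7$ has not been improved. For unique-maximum colorings with respect to neighborhoods, see~\cite{FLRS,SS}.

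Our main result lowers Wendland's bound by one.

\begin{theorem}\label{thm:main}
Every plane graph is capital $6$-choosable. More precisely, a plane graph has a capital $L$-coloring whenever $|L(v)|\ge5$ for every vertex $v$, and $|L(v)|\ge6$ for every vertex $v$ on a face whose vertices are not pairwise adjacent.
\end{theorem}

This falls one color short of Wendland's conjecture, which remains open.

Our starting point is an idea of He, Li, Wang and Yang~\cite{HLWY}. To color IC-planar graphs, they mark vertex-disjoint $4$-faces and give one extra unit to each vertex of a marked face. That unit pays for the face when a Thomassen-type induction destroys it, and what remains of the face becomes part of an ordinary plane graph. In our setting a vertex can lie on arbitrarily many marked faces of any length, and it still has only one extra unit. The main tool, Theorem~\ref{thm:C}, shows that this is enough. Its proof also uses Thomassen's device of reserving two colors at a boundary vertex~\cite{T}, and Wendland's observation that a new vertex only has to avoid the current maximum of each of its faces~\cite{W}.

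\section{Preliminaries}
We need a standard property of $3$-connected plane graphs (see~\cite{MT}) and a lemma on coloring a path.

\begin{lemma}\label{lem:faces}
In a simple $3$-connected plane graph, every face is bounded by an induced cycle, and two distinct faces share nothing, one vertex, or one edge with its ends. Hence, if two vertices lie on two common faces, or are adjacent, then they are joined by an edge that lies on every face containing both.
\end{lemma}

\begin{lemma}[threads]\label{lem:thread}
Let $j\ge1$, let $A_0=\{\alpha,\beta\}$ with $\alpha>\beta$, and let $A_1,\dots,A_{j-1}$ be finite sets of at least three integers. Let $\gamma_j\le\nu$ be integers such that $\nu=\alpha$ only if $\gamma_j=\alpha$. Then there are $\gamma_i\in A_i$ with $\gamma_i\ne\gamma_{i+1}$ for $0\le i<j$ such that one of the following holds:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\alpha\le\nu$, and $\gamma_0,\dots,\gamma_{j-1}$ are all smaller than $\nu$;
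\item the maximum $M$ of $\gamma_0,\dots,\gamma_{j-1}$ is attained once, $M>\nu$, $M\ge\alpha$, and $\gamma_0=\alpha$ if $M=\alpha$.
\end{enumerate}
Moreover, if $j=1$, then $\gamma_0=\alpha$ unless $\gamma_1=\alpha$.
\end{lemma}
\begin{proof}
Let $M$ be the largest element of $A_0\cup\dots\cup A_{j-1}$. If $M>\nu$, take the least $s$ with $M\in A_s$ and put $\gamma_s=M$. Choose $\gamma_0,\dots,\gamma_{s-1}$ in this order, and then $\gamma_{j-1},\dots,\gamma_{s+1}$ in this order, each different from $M$ and from its neighbor that is already chosen. This gives (b).

Now let $M\le\nu$. If $\gamma_j=\nu$, choose $\gamma_0,\dots,\gamma_{j-1}$ in this order, each different from $\nu$ and from its predecessor. If $\gamma_j<\nu$, then $\nu>\alpha$, so $\nu\notin A_0$. In this case choose $\gamma_{j-1},\dots,\gamma_0$ in this order, each different from $\nu$ and from its successor. In both cases take $\gamma_0$ as large as possible. This gives (a).
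\end{proof}

\section{From plane graphs to $3$-connected marked plane graphs}
\begin{definition}
A \emph{marked plane graph} $(H,\F)$ is a plane graph $H$ with an arbitrary set $\F$ of faces, called \emph{marked}. Put $\spc(v)=1$ if $v$ lies on a marked face, and $\spc(v)=0$ otherwise. A list assignment $L$ is \emph{ample} if $|L(v)|\ge5+\spc(v)$ for all $v$. A proper coloring is \emph{$\F$-capital} if the largest color on each marked face appears on exactly one of its vertices.
\end{definition}

\begin{lemma}\label{lem:2conn}
Every plane graph with at least three vertices can be made $2$-connected by adding edges, so that the vertex set of each old face is the vertex set of a new face.
\end{lemma}
\begin{proof}
We argue as in~\cite{W}. An edge drawn between two components changes the vertex set of no face. So suppose that the graph is connected and has a cut vertex $v$. Choose edges $vu$ and $vw$ in different blocks that are consecutive on a face $f$, and add $uw$ to cut off this corner of $f$. The boundary walk of $f$ visits $v$ at least twice, so the rest of $f$ has the same vertex set as $f$. Each added edge reduces the number of components or of blocks.
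\end{proof}

\begin{lemma}\label{lem:cut}
Let $H$ be a $2$-connected plane graph with at least three vertices and no face of length $2$. Suppose that $H$ is neither a triangle nor simple and $3$-connected. Then $H$ has a $2$-cut $\{a,b\}$ and a component $D$ of $H-\{a,b\}$ with the following property. The graph $K$ formed by $D$, the edges from $D$ to $\{a,b\}$, and one edge $ab$ is either a triangle or simple and $3$-connected.
\end{lemma}
\begin{proof}
Two parallel edges of $H$ have vertices on both sides, so their ends form a $2$-cut. Thus $H$ has a $2$-cut, and we choose $\{a,b\}$ and $D$ with $|D|$ minimum.

Suppose that $K$ has two parallel edges with ends $x,y$. Then one side of these edges contains only vertices of $D$. Suppose instead that $K$ has a $2$-cut $\{x,y\}$. Then some component of $K-\{x,y\}$ contains neither $a$ nor $b$. In both cases a component of $H-\{x,y\}$ is properly contained in $D$, a contradiction.
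\end{proof}

In this situation $K-ab$ has just one face containing both $a$ and $b$, by Lemma~\ref{lem:faces} when $K$ is not a triangle. The rest of $H$ lies in that face. Hence $K-ab$ lies between two faces of $H$, which correspond to the two faces of $K$ at $ab$.

\section{The inductive statement}

\begin{theorem}\label{thm:C}
Let $(H,\F)$ be a marked plane graph, where $H$ is a triangle or is simple and $3$-connected, and let $L$ be ample. Let $a_0b_0$ be an edge whose ends have distinct colors $c(a_0)$ and $c(b_0)$. For each marked face $f$ containing this edge, fix an integer $t(f)\ge\max\{c(a_0),c(b_0)\}$. Then $c$ extends to a proper coloring, with $c(v)\in L(v)$ for $v\notin\{a_0,b_0\}$, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item on every marked face not containing $a_0b_0$, the largest color appears exactly once;
\item on every marked face $f$ containing $a_0b_0$, the largest color on $V(f)\setminus\{a_0,b_0\}$ either is less than $t(f)$, or is greater than $t(f)$ and appears exactly once.
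\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find an $\F$-capital $L$-coloring of every marked plane graph $(H,\F)$ with ample $L$, since we can mark all faces whose vertices are not pairwise adjacent. Graphs with at most two vertices are trivial, so by Lemma~\ref{lem:2conn} we may assume that $H$ is $2$-connected. We use induction on $|V(H)|+|E(H)|$.

If a face has length $2$, we delete one of its edges. If $H$ is a triangle or is simple and $3$-connected, we color the ends of an edge differently and apply Theorem~\ref{thm:C} with $t(f)$ equal to the larger of the two colors.

Otherwise take $a,b,D,K$ from Lemma~\ref{lem:cut}, and let $f,g$ be the two faces of $H$ beside $K-ab$. Replace $D$ and its incident edges by one new edge $ab$. This gives a smaller $2$-connected plane graph in which $f$ and $g$ become faces $f'$ and $g'$. Keep all marks, and color this graph by induction. Then apply Theorem~\ref{thm:C} to $K$, taking $t(f)$ and $t(g)$ to be the largest colors on $f'$ and $g'$. By (ii), each of $f,g$ has a unique maximum if it is marked.
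\end{proof}

\begin{remark}
With $\F=\emptyset$, the statement just proved is Thomassen's theorem~\cite{T}. With all faces marked, it strengthens Wendland's theorem for lists of size $7$~\cite{W}. Wendland's conjecture asserts that the term $\spc(v)$ can be dropped.
\end{remark}

\section{Proof of Theorem~\ref{thm:C}}
If $H$ is a triangle, its third vertex has to avoid at most four values. So let $H$ be simple and $3$-connected, and draw it with $a_0b_0$ on the outer face. By Lemma~\ref{lem:faces} we may add chords to unmarked faces, so we assume that every unmarked face is a triangle. We color $H$ by a recursive procedure.

\subsection{Conventions and the flip rule}

\paragraph{States.} Each vertex is \emph{free}, \emph{reserved} or \emph{colored}. Initially $a_0$ and $b_0$ are colored and all other vertices are free. A reserved vertex $x$ has a pair $R(x)=\{\alpha(x),\beta(x)\}\subseteq L(x)$ with $\alpha(x)>\beta(x)$, and a \emph{target} vertex $z(x)$. It receives a color from $R(x)$ after its target is colored.

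\paragraph{Bids.} When a vertex is colored, it \emph{bids} its color on every marked face containing it. A reserved vertex $x$ may also bid $\alpha(x)$ on certain faces, as specified in Step~5 below. On a marked face $f$ containing $a_0b_0$, we replace $a_0$ and $b_0$ by one imaginary vertex of color $t(f)$.

The \emph{level} $\mu(f)$ is the largest bid made on $f$ so far, or $-\infty$ if there is none. The \emph{holder} of $f$ is the first vertex that bid this value. Unmarked faces receive no bids, and any mention of their levels is to be ignored.

\paragraph{Regions.} A \emph{region} $\Delta$ is a closed disc bounded by a path $ax_1\cdots x_mb$ of $H$ with $m\ge1$, its \emph{boundary path}, and by a \emph{base}. The base is either the edge $ab$ or a curve through a face joining nonadjacent vertices $a$ and $b$. When the procedure is called on $\Delta$, the vertices $a,b$ are colored and all other vertices of $\Delta$ are free.

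The vertices $x_1,\dots,x_m$ are the \emph{front} vertices, ordered from left to right, and the other free vertices of $\Delta$ are \emph{interior}. The \emph{cells} of $\Delta$ are the faces and parts of faces that lie in $\Delta$. The \emph{base cell} is the cell at the base. We call $\Delta$ \emph{charged} if its base is a curve or is $a_0b_0$. The initial region is bounded by the outer cycle and has base $a_0b_0$.

\paragraph{Pockets.} When a vertex $p$ is reserved, some cells at $p$ are \emph{opened}. Each leaves a subpath of a new boundary path, called a \emph{pocket} of that face, with \emph{owner} $p$. The rightmost of these is an \emph{end pocket}, and its right end is $z(p)$. The others are \emph{side pockets}.

The inner vertices of a pocket are \emph{covered} in it. A vertex at which two pockets of $p$ meet is a \emph{child} of $p$, and it has a \emph{left face} and a \emph{right face}. Each front vertex has the role, covered or child, that it received when it last moved from the interior to the front. The initial front vertices are covered in an end pocket of the outer face, which has no owner.

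The set $B(u)$ of values \emph{forbidden} at a front vertex $u$ depends on its role and on the current levels:
\begin{itemize}[itemsep=0pt]
\item if $u$ is covered in an end pocket of $h$, then $B(u)=\{\mu(h)\}$;
\item if $u$ is covered in a side pocket of $h$ with owner $p$, then $B(u)=R(p)\cup\{\mu(h)\}$;
\item if $u$ is a child of $p$ with left face $h$ and right face $h'$, then $B(u)=R(p)\cup\{\mu(h)\}$ while $p$ is reserved, and $B(u)=\{c(p),\mu(h),\mu(h')\}$ once $p$ is colored.
\end{itemize}
In every case $|B(u)|\le2+\spc(u)$, so
\begin{equation}\label{eq:three}
|L(u)\setminus B(u)|\ge3.
\end{equation}
Note that $B(u)$ does not involve the end pockets whose right end is $u$. There may be many of them, and they are handled by the following operation.

\begin{definition}[Flipping a path]
Let $W$ be a subpath of the boundary path, of length at least $2$, that lies in an end pocket of a face $h$ and ends at the right end of that pocket. To \emph{flip} $W$, join its ends by a curve through $h$, and add the part of $h$ between $W$ and this curve to the region as a new cell. The inner vertices of $W$ become interior.
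\end{definition}

\subsection{The procedure}
To \emph{solve} a region $\Delta$, we perform the following steps.

\paragraph{Step 1 (chords).} Suppose that an edge in $\Delta$ joins $a$ to some $x_i$ with $i\ge2$, and take the largest such $i$. This edge cuts $\Delta$ into a \emph{right region}, with front $x_i,\dots,x_m$ and the old base, and a \emph{left region}, with front $x_1,\dots,x_{i-1}$ and base $ax_i$. Solve the right region, then the left region, and return.

\paragraph{Step 2 (the next vertex).} Suppose that $x_1$ is covered in an end pocket of a face $h$, this pocket contains the edge $ax_1$, its right end $z'$ is a front vertex, and $\mu(h)=c(a)$. Then flip the path from $a$ to $z'$ (a \emph{left flip}) and put $x=z'$. Otherwise put $x=x_1$.

\paragraph{Step 3 (the pair).} Choose a pair $R(x)\subseteq L(x)\setminus(B(x)\cup\{c(a)\})$. If $\Delta$ is charged and $x$ lies on the base cell, then $R(x)$ must also avoid the level of that face.

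\paragraph{Step 4 (the target).} Let $z$ be the rightmost vertex of the boundary path that lies on a cell at $x$. Suppose that $z$ is covered in an end pocket of a face $h$, this pocket contains $x$, its right end $z'$ is a front vertex, and $\alpha(x)>\mu(h)$. Then flip the path from $x$ to $z'$ (a \emph{right flip}) and replace $z$ by $z'$. Reserve $x$ with target $z(x)=z$.

\paragraph{Step 5 (opening cells).} Let $f_1,f_2,\dots$ be the cells at $x$ in rotation order, starting on the side of $a$, and let $f_s$ be the first one containing $z$. Open $f_1,\dots,f_s$. The boundary of $f_s$ consists of two arcs from $x$ to $z$. Let $Q$ be the arc on the side away from $a$.

Unless $f_s$ is the base cell, delete $x$ from the boundaries of $f_1,\dots,f_{s-1}$ and from the other arc of $f_s$. The resulting paths are the pockets of $x$. Their union, the boundary path from $z$ to $b$, and the old base bound the \emph{main region}. If $f_s$ is the base cell, there are no pockets and no main region.

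Put $z_0=x$ and $z_j=z$. Let $z_1,\dots,z_{j-1}$, from left to right, be the front vertices inside $Q$ that are not covered in an end pocket. We call $z_0,\dots,z_{j-1}$ the \emph{thread} of $x$. If there is a front vertex between $z_i$ and $z_{i+1}$, then the boundary path from $z_i$ to $z_{i+1}$ bounds a \emph{side region} $S_i$. Its base is the edge $z_iz_{i+1}$ if these vertices are consecutive on $Q$, and a curve through $f_s$ otherwise.

If $z=b$, color the thread of $x$ now. Otherwise $x$ bids $\alpha(x)$ on the face of $f_s$. In the latter case, if $xz$ is an edge of the boundary path, then $x$ also bids $\alpha(x)$ on the other face at $xz$.

\paragraph{Step 6 (recursion).} Solve the main region, if there is one. Then, for $i=j-1,\dots,0$ in this order, solve $S_i$ if it exists, and \emph{finish} $z_i$.

\medskip
To \emph{finish} a vertex $w$, color the threads of all reserved vertices with target $w$, beginning with the most recently reserved one.

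To \emph{color the thread} of $x$, apply Lemma~\ref{lem:thread} and put $c(z_i)=\gamma_i$. Here $A_0=R(x)$, $\gamma_j=c(z)$, and $A_i=L(z_i)\setminus B(z_i)$ for $0<i<j$, with $B(z_i)$ evaluated at that moment. The number $\nu$ is the largest bid on the face of $f_s$ made by a vertex other than $x$. If that face is unmarked, then $j=1$ and we take $\nu=c(z)$. Claim~\ref{cl:unique} verifies the hypothesis on $\nu$.

\medskip
The following facts come from the construction, planarity and Lemma~\ref{lem:faces}.
\begin{enumerate}[label=(G\arabic*),itemsep=1pt]
\item By the choice of $z$, the pockets of $x$ meet the old boundary path only in $a$ and $z$. Two cells at $x$ share at most an edge at $x$, so the pockets form a path from $a$ to $z$. A flipped cell is opened in the same call, as $f_1$ with $s\ge2$ after a left flip, and as $f_s$ after a right flip.
\item If $x$ lies on the base cell, then there was no left flip, $ax$ is an edge of that cell, $s=1$ and $z=b$. Conversely, the base cell is the only cell containing both $a$ and $b$. So a vertex of the base cell other than $a,b$ can belong to a thread only when $f_s$ is the base cell.
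\item The front vertices on a face that has no cell in the region are consecutive. If such a face contains two of $z_0,\dots,z_j$, then they are adjacent and consecutive in this sequence.
\item As long as $u$ remains a front vertex, the boundary path to the right of $u$ changes only by being cut short, unless $u$ is an inner vertex of a flipped path.
\end{enumerate}

\subsection{The order of events}
A front vertex is \emph{fixed} if it is a child or has been chosen as a target.

\begin{claim}\label{cl:order}
Provided that the required colors can be chosen, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item A fixed vertex is never an inner vertex of a flipped path.
\item A call on $\Delta$ terminates, and it colors and finishes all free vertices of $\Delta$. The only other vertices it colors are the threads of reserved vertices whose targets are front vertices of $\Delta$.
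\item A left or side region is solved only after all fixed front vertices to its right, including the right end of its base, are finished. Fixed front vertices are finished from right to left.
\item If a child $u$ of a reserved vertex $p$ is a front vertex of the region being solved, then $z(p)$ is a front vertex to the right of $u$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) An inner vertex of a flipped path is covered in the pocket concerned, and its left edge on the boundary path belongs to that pocket. A child is not covered. When a covered vertex becomes a target, its left edge is replaced by an edge of a new pocket, and the old edge does not return.

(b) Every region produced from $\Delta$ has fewer free vertices than $\Delta$, so we may use induction. The thread of $x$ is colored at once, or when $z$ is finished inside the main region. Hence the bases of the side regions are colored before these regions are solved.

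(c) This follows by induction from (a) and the order of the calls in Steps~1 and~6.

(d) The statement holds when the main region of $p$ is created. By (a), $z(p)$ is not reserved while $u$ is a front vertex to its left. If $u$ and $z(p)$ are separated, then $u$ lies in a left or side region. By (c), this region is solved only after $z(p)$ is finished, and then $p$ is colored.
\end{proof}

\begin{claim}\label{cl:old}
Let $u$ be a front vertex, and let $v$ be a reserved vertex whose target is a front vertex to the right of $u$. Suppose that a face $h$ contains $u$ and a vertex of the thread of $v$, but not $z(v)$. Then $v$ owns a side pocket of $h$ containing $u$, and $v$ is the only vertex of its thread on $h$.
\end{claim}
\begin{proof}
Consider the moment when $v$ was reserved, after the flips of that call. The front vertices of its main region to the left of $z(v)$ all came from the interior. Since $z(v)$ is fixed, every vertex that is later a front vertex to the left of $z(v)$ was also interior at that moment. So $h$ then had a cell containing $u$ and a vertex of the thread.

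Cells of the main region contain no vertex of the thread, and the side regions do not contain $u$. Hence this cell is one of $f_1,\dots,f_s$. It is not $f_s$, because $f_s$ contains $z(v)$. Each of the other opened cells gives a side pocket and contains no vertex of the thread except $v$.
\end{proof}

\begin{claim}\label{cl:wait}
Let $x$ be reserved in $\Delta$ with target $z\ne b$. Consider the period from the end of Step~5 until the thread of $x$ is colored.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item On the face of a pocket of $x$, only vertices of that pocket bid in this period.
\item Let $h$ be a face that has no cell in $\Delta$ after the flips, and that contains a vertex $u$ of the thread but not $z$. Then only the owner of a side pocket of $h$ containing $u$ can bid on $h$ in this period.
\end{enumerate}
\end{claim}
\begin{proof}
By Claim~\ref{cl:order}(b), a vertex that bids in this period is a free vertex of the main region, or lies in the thread of an older reserved vertex $v$ whose target is a front vertex of the main region.

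The free vertices of the main region on a face as in (a) are those of the pocket. By (G3), a face as in (b) contains no free vertex of the main region.

Now consider $v$. If $z(v)=z$, then its thread is colored after that of $x$. So $z(v)$ is to the right of $z$, and it lies on none of the faces in (a) or (b). Claim~\ref{cl:old} now gives (b). It also gives (a), with $u=x$, because the face of a pocket of $x$ either was not opened before or came from an end pocket.
\end{proof}

\subsection{Counting colors}

\begin{claim}\label{cl:pair}
The pair in Step~3 can be chosen.
\end{claim}
\begin{proof}
By \eqref{eq:three}, we only need to consider the case where $\Delta$ is charged and $x$ lies on the base cell, whose face is marked. Then $|L(x)|\ge6$, so it suffices to show that $|B(x)\cup\{c(a)\}|\le3$. This is clear if $x$ is covered in an end pocket, so assume that it is not.

By (G2), $x$ is the neighbor of $a$ on the base cell. When this base first appeared, $x$ was interior or covered in an end pocket. For a curve, this follows from the definition of the thread. For $a_0b_0$, it follows from Lemma~\ref{lem:faces}. So $x$ received its present role when some vertex $p$ was reserved in a region with the same base.

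The edge $ax$ is the last edge at $a$ before the base. Hence $x$ is the first front vertex of the main region of $p$, or becomes the first by Step~1. There is no left flip, since $x$ is not covered in an end pocket. Thus $x$ is the next vertex reserved after $p$.

Let $h$ be the face of the side pocket in which $x$ is covered, or the left face of $x$ if $x$ is a child. Then $\mu(h)$ is $-\infty$, $c(a)$, or, if $p$ is already colored, $c(p)$. So, apart from $-\infty$, the set $B(x)\cup\{c(a)\}$ is contained in $R(p)\cup\{c(a)\}$ or in $\{c(p),c(a),\mu(h')\}$, where $h'$ is the right face of $x$.
\end{proof}

\subsection{The ends of a pocket}
The sets $B(u)$ omit two kinds of levels: that of the right face of a child whose owner is still reserved, and that of an end pocket at its right end. We now show that both omissions are safe.

\begin{claim}[left ends]\label{cl:left}
Let $u$ be a child of $p$ whose right face $h'$ is marked. Suppose that $p$ is still reserved when $u$ is reserved, or when $u$ is colored as a vertex $z_i$ with $i>0$ of a thread. Then, at that moment, either $\mu(h')\in\{-\infty,\alpha(p)\}$, or $u=z_{j-1}$ and $\mu(h')=c(z_j)$.
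\end{claim}
\begin{proof}
Just after $p$ was reserved, $\mu(h')$ was $-\infty$ for a side pocket and $\alpha(p)$ for an end pocket. By Claim~\ref{cl:wait}(a), later bids come only from vertices of the pocket.

Consider the call in which $u$ is reserved or put into a thread. By Claim~\ref{cl:order}(d), $z(p)$ is then a front vertex. By (G4), the whole pocket consists of front vertices, so none of them has bid. This proves the claim when $u$ is reserved.

Now let $u=z_i$ with $i>0$. A vertex of the pocket can bid before this thread is colored only if it lies in the main region, and then the pocket contains $z_j$. By (G3), $i=j-1$ and $uz_j$ is an edge of the pocket. Suppose that $z_j$ is not the right end of the pocket. Then $z(p)$ is to the right of $z_j$, so it is finished before $z_j$, and $p$ is colored before $u$. This contradicts the hypothesis. So the pocket is the single edge $uz_j$, and the only further bid is $c(z_j)$.
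\end{proof}

\begin{claim}[right ends]\label{cl:right}
Let $z'$ be the right end of an end pocket of a marked face $h$, and suppose that $z'$ is free when this pocket is created. When $z'$ is colored, either its color differs from $\mu(h)$, or the holder of $h$ is a reserved vertex with target $z'$.
\end{claim}
\begin{proof}
We show that one of the following holds as long as $z'$ is free. After a right flip of $h$, ``the pocket'' means the new end pocket of $h$, which has the same right end.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The holder of $h$ is reserved and has target $z'$.
\item The vertex $z'$ is a front vertex of a region, possibly still waiting to be solved, whose boundary path from $a$ to $z'$ lies in the pocket, and $\mu(h)=c(a)$.
\end{enumerate}
When the pocket is created, the holder is its owner or the vertex $a$, so (i) or (ii) holds.

Suppose that (ii) holds. By Lemma~\ref{lem:faces}, any chord from $a$ ends to the right of $z'$, so Step~1 preserves (ii). Then Step~2 selects $z'$, after a left flip if necessary, and $R(z')$ avoids $c(a)=\mu(h)$.

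Suppose that (i) holds. By Claim~\ref{cl:wait}(a), only vertices of the pocket can bid while $z'$ is free. By Claim~\ref{cl:order}(c), we may ignore those that lie in a region not having $z'$ as a front vertex. So consider a call in which a vertex $y\ne z'$ of the pocket lies in the thread of $x$, and let $z$ be the target of $x$.
\begin{itemize}[itemsep=1pt]
\item \emph{$z$ is to the left of $z'$.} The thread is colored after $z'$ is finished. If $x$ lies in the pocket, then $z$ is covered in it and there was no right flip, so $\alpha(x)\le\mu(h)$. Thus (i) persists.
\item \emph{$z=z'$.} The thread is colored after $z'$. Only $x$ can bid earlier, and its target is $z'$. Thus (i) persists.
\item \emph{$z$ is to the right of $z'$.} Covered vertices of end pockets are omitted from $z_1,\dots,z_{j-1}$, so $y$ is the only vertex of the pocket other than $z'$ in the thread. If $z'$ also lies in the thread, then by (G3) the vertices $y$ and $z'$ receive different colors at the same moment, with (i) valid until then. Otherwise $z'$ is a front vertex of the side region whose base starts at $y$. So if the color of $y$ raises $\mu(h)$, then (ii) holds, and if it does not, then (i) persists.
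\end{itemize}

It remains to consider the period during which $z'$ is reserved. If there was no left flip of $h$, then nobody bids on $h$ in this period, by Claim~\ref{cl:wait}(b). After a left flip, only the vertices of the new side pocket bid, by Claim~\ref{cl:wait}(a), and they avoid $R(z')$. The claim follows.
\end{proof}

\subsection{The final coloring}

\begin{claim}\label{cl:unique}
Lemma~\ref{lem:thread} applies whenever a thread is to be colored. Moreover, at all times, every marked face $f$ that has received a bid satisfies one of the following:
\begin{enumerate}[label=(U\arabic*),itemsep=0pt]
\item exactly one colored vertex of $f$ has color $\mu(f)$, and no vertex that is still reserved has bid this value;
\item exactly one vertex $v$ that is still reserved has bid $\mu(f)$, and no colored vertex of $f$ other than $z(v)$ has this color.
\end{enumerate}
\end{claim}
\begin{proof}
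We use induction on time. A bid different from the current level preserves the property. So does a bid by the target of a reserved holder.

First let $f$ be a face that has not been opened and does not contain $a_0b_0$. Only the ends of the base of the region containing $f$ can have bid on it. If both lie on $f$, then they are adjacent and have different colors. Indeed, in Step~1 the vertex $x_i$ is the next to be reserved and it avoids $c(a)$, while for a side region we use Lemma~\ref{lem:thread}.

Now let $f$ be an opened face or a face containing $a_0b_0$. A vertex of $f$ that is still to be colored has one of the four positions below. This includes the vertices on a base cell cut from $f$, which by (G2) eventually fall under Case~4.

\emph{Case 1: $u$ is covered in a pocket of $f$, or is a child with left or right face $f$.} When its pair or color is chosen, it avoids $\mu(f)$. This follows from the definition of $B(u)$ and Claim~\ref{cl:left}, since a child avoids $\alpha(p)$ while $p$ is reserved, and $z_{j-1}$ avoids $c(z_j)$. If two vertices of one thread bid on $f$ together, then their colors differ by (G3). It remains to consider the case where $u$ is reserved with a target $z\ne b$.

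If $z\notin V(f)$, then by Claim~\ref{cl:wait}(b) only the owner $p$ of a side pocket can change the level before $u$ is colored. This is harmless, because $R(u)$ avoids $R(p)$.

If $z\in V(f)$, then either $f$ was flipped and Case~4 applies, or $uz$ is an edge of the boundary path. In the latter case $u$ bids $\alpha(u)$ at once, and its thread has $j=1$. So $u$ later receives $\alpha(u)$ unless $z$ has this color, in which case it receives $\beta(u)<\alpha(u)$. Either outcome preserves the property.

\emph{Case 2: $u$ is the right end of an end pocket of $f$.} It bids on $f$ only when it is colored, and Claim~\ref{cl:right} applies.

\emph{Case 3: $u$ owns a side pocket of $f$.} When $u$ is reserved, the level is $-\infty$ or $c(a)$, and $c(a)\notin R(u)$. By Claim~\ref{cl:wait}(a), all further bids before $u$ is colored are made by vertices of the pocket, and these avoid $R(u)$. So $c(u)$ differs from the level.

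\emph{Case 4: $u$ lies in the thread of a vertex $x$ whose cell $f_s$ belongs to $f$.} Consider the moment when $x$ is reserved. If $f_s$ comes from a right flip, then $\alpha(x)>\mu(f)$. If $f_s$ is the base cell of a charged region, then $R(x)$ avoids $\mu(f)$. Otherwise $\mu(f)\in\{-\infty,c(a),c(b)\}$, and the last value is possible only if $z=b$. So $\alpha(x)\ne\mu(f)$ unless $z=b$ and $c(z)=\alpha(x)$.

If $z\ne b$, then $x$ bids $\alpha(x)$. By Claim~\ref{cl:wait}(a) and Cases~1 and~2, no vertex other than $z$ then bids $\alpha(x)$ while this is the level. Hence, when the thread is colored, $\nu=\alpha(x)$ only if $c(z)=\alpha(x)$. Together with \eqref{eq:three}, this shows that Lemma~\ref{lem:thread} applies.

In outcome (a) of that lemma, the level is $\nu$ and all new colors are smaller. If $x$ was the holder, then $z$ is now the only vertex with color $\nu$. In outcome (b), the new level is the color of exactly one vertex of the thread, and it exceeds all bids by vertices outside the thread. In both outcomes the property is preserved.

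Finally, if the face of $f_s$ is unmarked, then $j=1$ and $\nu=c(z)$, so Lemma~\ref{lem:thread} applies as well.
\end{proof}

\begin{claim}\label{cl:proper}
When a region has been solved and its threads are colored, every edge in it other than the base is properly colored.
\end{claim}
\begin{proof}
We use induction on the calls. In Step~1, every such edge is a non-base edge of the right or the left region. Otherwise, every such edge is one of the following:
\begin{itemize}[itemsep=0pt]
\item a non-base edge of the main region or of a side region, to which induction applies;
\item the edge $ax$, which is proper by Step~3;
\item an edge from $x$ to a child, which is proper because the child avoids $R(x)$ or $c(x)$;
\item an edge $z_iz_{i+1}$, which is proper by Lemma~\ref{lem:thread}. \qedhere
\end{itemize}
\end{proof}

By Claims~\ref{cl:order}, \ref{cl:pair} and~\ref{cl:unique}, the call on the initial region can be carried out, and it colors every free vertex from its list. The coloring is proper by Claim~\ref{cl:proper}. At the end no vertex is reserved, so every marked face satisfies (U1). Its level is at least every color on it, and it is the color of exactly one vertex, possibly the imaginary one. This gives (i) and (ii), and completes the proof of Theorem~\ref{thm:C}. \qed

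\end{document}
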